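\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{claim}{Claim}[dfn]

\renewcommand{\subset}{\subseteq}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\title{On ordinal definable stationary sets at successors of regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that it is consistent relative to a supercompact cardinal that for all regular cardinals $\rho\leq\lambda$, the club filter on $\lambda^+\cap\Cof(\rho)$ measures every ordinal definable set. Thus at every successor of a regular cardinal, each ordinal definable set is a union of cofinality classes modulo the nonstationary ideal. At these cardinals, this is the strongest possible answer to a question of Ben-Neria and Hayut.
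\end{abstract}

\maketitle

\section{Introduction}

Solovay's theorem splits every stationary subset of a regular cardinal $\kappa$ into $\kappa$ stationary pieces, but the splitting need not be definable. The one splitting that is always definable is the splitting by cofinality. A series of recent papers (\cite{BH,AGHS,BLS}) has produced models of $\mathsf{ZFC}$ with very few others. In this paper we build a model in which, at successors of regular cardinals, there are no others at all.

\begin{dfn}
Let $\rho<\kappa$ be regular cardinals, and let $\Cof(\rho)$ be the class of ordinals of cofinality $\rho$.
\begin{enumerate}
\item \textup{(Woodin, \cite{Wo})} $\kappa$ is \emph{$\omega$-strongly measurable in $\HOD$} if, for some $\HOD$-cardinal $\eta$ with $(2^\eta)^{\HOD}<\kappa$, no partition of $\kappa\cap\Cof(\omega)$ into $\eta$ stationary sets belongs to $\HOD$.
\item $\kappa\cap\Cof(\rho)$ is an \emph{atom} if it cannot be split into two ordinal definable stationary sets. Equivalently, the club filter on $\kappa\cap\Cof(\rho)$ restricts to a normal ultrafilter of $\HOD$.
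\end{enumerate}
\end{dfn}

The interest in these notions comes from the following theorem.

\begin{thm}[Woodin, \cite{Wo,WDR}]
If $\delta$ is extendible, then either $\HOD$ computes the successor of every singular cardinal above $\delta$ correctly, or every regular cardinal above $\delta$ is $\omega$-strongly measurable in $\HOD$.
\end{thm}

Woodin's $\HOD$ conjecture predicts that the second alternative never occurs. It is therefore natural to ask how much of that alternative is consistent with $\mathsf{ZFC}$.

\begin{thm}[Ben-Neria \& Hayut, \cite{BH}]
It is consistent, relative to a hypothesis weaker than $o(\kappa)=\kappa$, that at every successor $\kappa$ of a regular cardinal, the restriction of the club filter to $\HOD$ is an intersection of fewer than $\kappa$ normal measures of $\HOD$.
\end{thm}

In their model $\kappa\cap\Cof(\omega)$ splits for $\kappa>\omega_1$, and they asked whether $\omega_3\cap\Cof(\omega)$ can be an atom (\cite[Question 4.11]{BH}). Aksornthong, Gappo, Holland and Sargsyan (\cite{AGHS}) showed that it can, by forcing over a model of determinacy. That approach has since been carried much further.

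\begin{thm}[Blue, Larson \& Sargsyan, \cite{BLS}]\label{BLSthm}
It is consistent relative to a Woodin limit of Woodin cardinals that $\mathsf{ZFC}$ holds and $\kappa\cap\Cof(\omega)$ is an atom for every uncountable regular $\kappa$.
\end{thm}

The results of \cite{AGHS} and \cite{BLS} concern countable cofinality. Our theorem treats all cofinalities at once.

\begin{thm}\label{Main}
It is consistent relative to a supercompact cardinal that $\mathsf{ZFC}$ holds and $\lambda^+\cap\Cof(\rho)$ is an atom for all regular cardinals $\rho\leq\lambda$.
\end{thm}

In this model, for regular $\lambda$, every ordinal definable subset of $\lambda^+$ agrees on a club with $\bigcup_{\rho\in I}\Cof(\rho)$ for some set $I$ of regular cardinals. For example, $\omega_n$ has exactly $2^n$ ordinal definable subsets modulo clubs, the least possible number. Unlike Theorem \ref{BLSthm}, our theorem does not cover successors of singular cardinals. Its hypothesis is stronger, and its proof uses no determinacy or fine structure.

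As in \cite{BH}, we singularize many inaccessible cardinals below some $\kappa$ homogeneously, collapse $\kappa$ to $\lambda^+$, shoot a club, and iterate. The obstacle to getting atoms in this way is that the limit points of a generic closed sequence have strictly increasing ranks, and $\HOD$ can see ranks. We use a Radin forcing with so many ranks that many of them look alike to $\HOD$. At earlier stages we add long closed sets of ranks whose appearance depends only on cofinality. This is the subject of Section 2. These forcings kill stationary sets and are not closed, so a second problem is to iterate them through limit stages of arbitrary cofinality. Section 3 solves it with an iteration in which the whole tail of a condition is guided by conditions at a single higher level.

Several ingredients come from earlier work. Supercompact Radin forcing is from \cite{FW}. Its homogeneity over its normal projection was found in \cite{CFG}, and long measure sequences were used to keep its points regular in $\HOD$ in \cite{GOP}; see also \cite{JKP}. Mitchell (\cite{Mi}) used a repeated measure to obtain a club ultrafilter on $\omega_1$. Lemma \ref{dist} is the argument of Abraham and Shelah (\cite{AS}). The proofs of Lemmas \ref{prikry} and \ref{prikry2} follow those for Radin forcing and for the Magidor iteration in \cite{Gi}. The use of a Cohen factor for homogeneity is modelled on extender-based forcing (\cite{GM}), and Lemma \ref{hom} adapts \cite{DF}.

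\section{Analysis of a Radin extension}

\subsection{Definitions and notations}

Throughout, $V\models\mathsf{GCH}$, and all other models are set-generic extensions of $V$. A set is \emph{$V$-definable} in such a model if it is definable there from a parameter in $V$. By the theorem of Laver and Woodin (\cite{La}), the class $V$ is itself $V$-definable. A poset is \emph{homogeneous} if any two conditions have extensions with isomorphic cones. Its trivial condition then decides every statement about ground model parameters.

\begin{dfn}
Let $\mu$ be regular and $T\subset\mu$. For regular $\rho<\mu$, $T$ is \emph{$\rho$-fat} if every club of $\mu$ contains an increasing continuous sequence $\langle\delta_\xi\mid\xi\leq\rho\rangle$ with $\delta_\xi\in T$ for all limit $\xi>0$. For regular $\lambda\leq\mu$, $\C_\lambda(T)$ is the poset of closed bounded subsets of $\mu$ of order type ${<}\lambda$ all of whose accumulation points lie in $T$, ordered by end-extension.
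\end{dfn}

\begin{dfn}
A \emph{$(\lambda,T)$-block} is a poset $B$ with a set of \emph{pure} conditions, containing the trivial one, and a relation ``$a$ has \emph{height} $\delta$'' between pure conditions and ordinals $\delta<\mu$, such that:
\begin{enumerate}
\item[(B1)] For every statement, each pure condition has a pure extension deciding it.
\item[(B2)] Each pure condition has pure extensions of all sufficiently large heights.
\item[(B3)] A decreasing sequence of pure conditions of limit length ${<}\lambda$, with strictly increasing heights whose supremum is in $T$, has a pure lower bound.
\item[(B4)] Any two pure conditions have pure extensions whose cones are isomorphic by a map preserving purity in both directions.
\end{enumerate}
\end{dfn}

For example, $\C_\lambda(T)$ is a $(\lambda,T)$-block in which all conditions are pure and the height of a condition is its maximum. For (B4), extend to a common maximum and exchange initial segments.

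For inaccessible $\kappa$, let $\E_\kappa$ be the poset of sequences of length ${<}\kappa^{+6}$ of elements of $H(\kappa^{+6})$, ordered by end-extension. It is homogeneous and ${<}\kappa^{+6}$-closed. By Easton's lemma, it adds no ${<}\kappa^{+6}$-sequences after forcing with a poset of size at most $\kappa^{+4}$. This factor is needed only for Lemma \ref{adm}(3).

\begin{dfn}
We define measure sequences in $V$ by recursion. A \emph{measure sequence} $u$ consists of an inaccessible $\kappa_u$ and a sequence $\langle u(\nu)\mid\nu<\ell_u\rangle$, with $\ell_u\leq\kappa_u^{+3}$, of $\kappa_u$-complete ultrafilters on the set $X_u$ of \emph{points}. A point is a pair $(v,x)$, where $v$ is a measure sequence with $\kappa_v<\kappa_u$ and $x\subset\kappa_u^{++}$ has order type $\kappa_v^{++}$. We require that if $j$ is the ultrapower map of $u(\nu)$, then the identity function represents $(u\uphar\nu,\,j[\kappa_u^{++}])$.
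\end{dfn}

For a point $a=(v,x)$ we write $\kappa_a=\kappa_v$. We write $(w,y)\prec a$ if $\kappa_w<\kappa_v$ and $y\subset x$, and let $X_a=\{b\mid b\prec a\}$. The increasing enumeration of $x$ identifies $X_v$ with $X_a$, so the measures of $v$ can be regarded as ultrafilters on $X_u$ concentrating on $X_a$. A set of points is \emph{$a$-large} if it belongs to all of them, and \emph{$a$-positive} if it belongs to at least one. The words \emph{large} and \emph{positive} alone refer to the measures of $u$. Finally, let
\[
U_u(\nu)=\{Y\subset V_{\kappa_u}\mid\{(v,x)\mid v\in Y\}\in u(\nu)\}.
\]
There are only $\kappa_u^{++}$ possible values of $U_u(\nu)$, while there may be $\kappa_u^{+3}$ ranks $\nu$.

The next two subsections prove the following theorem.

\begin{thm}\label{local}
Let $u\in V$ be a measure sequence on $\kappa$ of length $\mu=\kappa^{+3}$, and let $T\in V$ be a subset of $\mu$. Let $W$ be an extension of $V$ by a forcing of size ${<}\kappa$, and let $\lambda<\kappa$ be regular in $W$. Suppose that in $W$, the set $T$ is $\lambda$-fat and consists of limit ordinals of cofinality at most $\lambda$, and that for $\nu\in T$, $U_u(\nu)$ depends only on $\cf(\nu)$.

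Then in $W$ there is a $V$-definable $(\lambda,T)$-block $B$ of size at most $\kappa^{+4}$ such that every extension $W'$ of $W$ by $B\times\E_\kappa$ satisfies the following:
\begin{enumerate}
\item There are no new bounded subsets of $\lambda$, $\lambda$ is regular, and $\kappa=\lambda^+$.
\item If $X\subset\kappa$ is definable from parameters in $W$ and $\rho\leq\lambda$ is regular, then for some club $C\subset\kappa$, the set $C\cap\Cof(\rho)$ is contained in or disjoint from $X$.
\item If $X\subset\lambda$ is $V$-definable, then $X$ belongs to $W$ and is $V$-definable in $W$.
\end{enumerate}
\end{thm}

\subsection{Lemmas on club shooting and Radin forcing}

\begin{lem}\label{dist}
Let $\rho<\mu$ be regular, with $|\varepsilon|^{<\rho}<\mu$ for all $\varepsilon<\mu$, and let $T\subset\mu$ be $\rho$-fat. Let $P$ be a poset with a notion of height below $\mu$ such that
\begin{enumerate}
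\item every condition has extensions of all sufficiently large heights, and
\item every decreasing sequence of limit length ${\leq}\rho$, with strictly increasing heights whose supremum is in $T$, has a lower bound.
\end{enumerate}
Then the intersection of $\rho$ dense open subsets of $P$ is dense.
\end{lem}
\begin{proof}
Fix $p\in P$, dense open sets $D_\xi$ for $\xi<\rho$, and a well-order of $P$. Given an increasing sequence $s$ of ordinals, attempt the following recursion. Let $r_\xi$ be the first member of $D_\xi$ below $p$ and all $p_\zeta$, $\zeta<\xi$. Let $p_\xi$ be the first extension of $r_\xi$ of height $s(\xi)$. Since $r_\xi$ depends only on $s\uphar\xi$, there is a function $h$ such that $r_\xi$, if defined, has extensions of all heights above $h(s\uphar\xi)$.

Club many $\delta<\mu$ satisfy $h(s')<\delta$ whenever $s'$ has length ${<}\rho$ and is bounded below $\delta$. Take $\langle\delta_\xi\mid\xi\leq\rho\rangle$ in this club by fatness, and put $s(\xi)=\delta_{\xi+1}$. For this $s$ the recursion never stops, and the $p_\xi$ have a lower bound.
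\end{proof}

Until the end of the next subsection, we fix the data of Theorem \ref{local} and work in $W$. Put $\gamma=\kappa^{++}$. Fix $\kappa_0<\kappa$ above $\lambda$ and above the size of the forcing leading to $W$, and discard all points $a$ with $\kappa_a\leq\kappa_0$. By the L\'evy--Solovay theorem, all remaining measures generate ultrafilters in $W$ and their ultrapower maps lift. We keep the same names for them, and write $U(\nu)$ for $U_u(\nu)$.

A \emph{stem} is a finite sequence $\sigma=\langle(a_i,A_i)\mid i<n\rangle$ such that $a_0\prec\dots\prec a_{n-1}$, each $A_i\subset X_{a_i}$ is $a_i$-large, and all members of $A_{i+1}$ are $\succ a_i$. There are $\gamma$ stems. We write $\sigma\prec a$ if all points of $\sigma$ are $\prec a$, and $A/\sigma=\{a\in A\mid\sigma\prec a\}$.

In the ultrapower $j$ by $u(\nu)$, the points below $[\mathrm{id}]$ are exactly the $j(b)$ for $b\in X_u$, and likewise for stems. So {\L}o\'s's theorem gives the following facts. They also hold for the sequences $v$ occurring in points.
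\begin{enumerate}
\item[(R1)] $Y$ is $a$-large for $u(\nu)$-almost all $a$ if and only if $Y\in u(\nu')$ for all $\nu'<\nu$. The same holds with ``$a$-positive'' and ``some $\nu'<\nu$.''
\item[(R2)] Given sets $B_a\subset X_a$, there is a $B$ with $B_a=B\cap X_a$ for $u(\nu)$-almost all $a$.
\item[(R3)] If $A$ is large, so is $A/\sigma$. If $A_\sigma$ is large for each stem $\sigma$, then so is the diagonal intersection $\{a\mid\forall\sigma\prec a\,(a\in A_\sigma)\}$.
\end{enumerate}
For $0<\nu<\mu$, choose in $V$ a surjection $f_\nu\colon\gamma\to\nu$ and let $N_\nu$ be the set of $(v,x)$ such that $\ell_v$ is at least the order type of $f_\nu[x]$. Let $N_0=X_u$. Then
\[
N_\nu\in u(\nu')\iff\nu\leq\nu'.
\]

The Radin forcing $\R=\R_u$ consists of the pairs $(\sigma,A)$, where $\sigma$ is a stem and $A=A/\sigma$ is large. We put $q\leq p=(\sigma,A)$ if $q$ keeps the points of $p$, shrinks their sets and the top set, and each new pair $(a,B)$ of $q$ satisfies $\{a\}\cup B\subset A_i$ for the least $i$ with $\kappa_a<\kappa_{a_i}$, or $\{a\}\cup B\subset A$ if there is no such $i$. The extension is \emph{direct} if there are no new points.

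If $a_i=(v_i,x_i)$, then the cone below $p$ is canonically isomorphic to
\begin{equation}\label{factor}
\R_{v_0}/(\emptyset,A_0)\times\dots\times\R_{v_{n-1}}/(\emptyset,A_{n-1})\times\R/(\emptyset,A),
\end{equation}
where $A_i$ is read as a subset of $X_{v_i}$. Note that the $x_i$ do not appear in this product. In each factor, direct extension is closed beyond $\lambda$ and beyond the size of the earlier factors.

A \emph{generic point} is a point occurring in a condition of the generic filter $G$. The following facts are immediate from density. The ordinals $\kappa_a$ for generic $a$ form a closed unbounded subset of $\kappa$. A large set contains all generic points from some place on. For generic $a$ and $Y\in W$, the generic points in $Y$ are cofinal below $\kappa_a$ if and only if $Y$ is $a$-positive, and they are cofinal in $\kappa$ if and only if $Y$ is positive.

\begin{lem}\label{prikry}
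For every statement $\phi$, every condition has a direct extension deciding $\phi$. Hence $\R$ adds no subsets of $\lambda$, and $\kappa$ remains a strong limit.
\end{lem}
\begin{proof}
Call a stem $\sigma$ \emph{good for $\phi$} if $(\sigma,A)\Vdash\phi$ for some $A$.

\begin{claim}
Suppose that for $u(\nu)$-almost all $a$, some $\sigma\cat(a,B_a)$ is good for $\phi$. Then $\sigma$ is good for $\phi$.
\end{claim}
\begin{proof}
Fix conditions $r_a=(\sigma\cat(a,B_a),A_a)$ forcing $\phi$. By (R2), there are $B$ and $I_1\in u(\nu)$ such that $r_a$ is defined and $B_a=B\cap X_a$ for all $a\in I_1$. By (R1), $B\in u(\nu')$ for $\nu'<\nu$. Let
\[
I_0=\{b\in B\mid B\text{ is $b$-large}\},\qquad I_2=\{b\mid I_1\text{ is $b$-positive}\}.
\]
Then $I_0\in u(\nu')$ for $\nu'<\nu$, and $I_2\in u(\nu')$ for $\nu'>\nu$. So the set $A$ of those $b\in(I_0\cup I_1\cup I_2)/\sigma$ which lie in $A_a$ for all $a\in I_1\cap X_b$ is large.

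We show that every $q\leq(\sigma,A)$ is compatible with some $r_a$. Let $b$ be the first point of $q$ above $\sigma$ which is not in $I_0$. If $b\in I_1$, put $a=b$. If $b\in I_2$, insert a point $a\in I_1$ immediately below $b$. If there is no such $b$, add a point $a\in I_1$ at the top. This is possible by (R1), as $I_1$ is $b$-positive or positive, respectively. Now the points between $\sigma$ and $a$ lie in $I_0$, so their sets and the set of $a$ can be shrunk into $B$. All points and sets above $a$ lie in $A_a$. The resulting condition extends $r_a$.
\end{proof}

Suppose that $\emptyset$ is good neither for $\phi$ nor for $\neg\phi$. By the claim and (R3), there is a large $A$ such that whenever $\sigma$ is good for neither and $a\in A/\sigma$, no $\sigma\cat(a,B)$ is good for either. By induction on the length of the stem, no extension of $(\emptyset,A)$ decides $\phi$, which is absurd.

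This proves the first assertion for conditions with empty stem, and the proof works for every $\R_v$. For a general condition, treat the factors of \eqref{factor} from the last to the first. In each, use closure to decide, for every condition $r$ of the earlier factors, whether $r$ forces $\phi$ and whether it forces $\neg\phi$. The same closure shows that no subsets of $\lambda$ are added, and that for generic $a$, all subsets of $\kappa_a$ are added by the factors up to $a$.
\end{proof}

Let $\dot\beta^\sigma_\nu$ name the least $\kappa_a$ such that $a\in N_\nu$ is a generic point above the stem $\sigma$. We omit $\sigma$ when it is empty.

\begin{lem}\label{bound}
Let $\dot\alpha$ be a name for an ordinal below $\kappa$. For all sufficiently large $\nu<\mu$ there is a large $A$ such that $(\sigma,A/\sigma)\Vdash\dot\alpha<\dot\beta^\sigma_\nu$ for every stem $\sigma$. Hence $\kappa$ remains inaccessible.
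\end{lem}
\begin{proof}
Let $\mathcal G_0$ be the set of stems $\tau$ such that some $(\tau,A_\tau)$ forces a value $\alpha_\tau$ for $\dot\alpha$. Obtain $\mathcal G_{n+1}$ from $\mathcal G_n$ by adding each $\tau$ such that, for some $\nu_\tau$ and $u(\nu_\tau)$-almost all $a$, some $\tau\cat(a,B)$ is in $\mathcal G_n$. Each $\mathcal G_n$ is closed under shrinking the sets in a stem. Let $\mathcal G=\bigcup_n\mathcal G_n$. For $\tau\notin\mathcal G$, countable completeness shows that the set $A_\tau$ of those $a$ for which no $\tau\cat(a,B)$ is in $\mathcal G$ is large. Let $A^*$ be the diagonal intersection of the $A_\tau$ for $\tau\in\mathcal G_0$ and for $\tau\notin\mathcal G$. Let $\nu_0<\mu$ be above all the $\nu_\tau$.

Every stem $\tau$ can be extended to a member $\tau_1$ of $\mathcal G$ without adding points at the top. Indeed, extend $(\tau,A^*/\tau)$ to decide $\dot\alpha$, and let $\tau_1$ be the part of the new stem up to the last point of $\tau$. If $\tau_1$ were not in $\mathcal G$, then by the choice of $A^*$ neither would the whole new stem be. Next, if $\nu\geq\nu_0$ and $C\in\bigcap_{\nu'<\nu}u(\nu')$, then by descending through the $\mathcal G_n$ we can append to $\tau_1$ points and subsets of $C$ to reach a stem in $\mathcal G_0$.

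By {\L}o\'s's theorem, the set $N$ of points $a$ with the following property therefore belongs to $u(\nu)$ for all $\nu\geq\nu_0$:
\begin{quote}
every stem $\tau\cat(a,C)$ extends to a stem $\tau'\cat(a,C')$ with $\tau'\in\mathcal G_0$ and $\alpha_{\tau'}<\kappa_a$.
\end{quote}
For $\nu\geq\nu_0$, the set $A=A^*\setminus(N_\nu\setminus N)$ is large. Suppose that $q\leq(\sigma,A/\sigma)$ has a point $a\in N_\nu$ above $\sigma$. Then $a\in N$, so we may extend $q$ below $a$ as displayed. Everything above $\tau'$ in the resulting condition lies in $A^*/\tau'\subset A_{\tau'}$. So this condition forces $\dot\alpha=\alpha_{\tau'}<\kappa_a$. This proves the first assertion.

Fewer than $\kappa$ names can be bounded using the same $\nu$ and $A$, so $\kappa$ remains regular.
\end{proof}

\begin{lem}\label{cont}
Let $\langle\nu_\xi\mid\xi<\eta\rangle$ be strictly increasing with supremum $\nu<\mu$, where $\eta<\kappa$ is a limit ordinal, and let $K\in u(\nu)$. There is a large $A$ such that each $(\sigma,A/\sigma)$ forces that $\langle\dot\beta^\sigma_{\nu_\xi}\mid\xi<\eta\rangle$ is strictly increasing with supremum $\dot\beta^\sigma_\nu$, and that the generic point at $\dot\beta^\sigma_\nu$ lies in $K$.
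\end{lem}
\begin{proof}
Let $A$ consist of the $a$ such that, for all $\nu'<\nu''$ in $\{\nu_\xi\mid\xi<\eta\}\cup\{\nu\}$:
\begin{enumerate}
\item if $a\in N_{\nu''}$, then $a\in N_{\nu'}$ and $N_{\nu'}$ is $a$-positive;
\item if $N_{\nu'}$ is $a$-positive, then $a\in N_{\nu'}$;
\item if $a\in N_{\nu_\xi}$ for all $\xi$, then $a\in N_\nu$;
\item if $a\in N_\nu$, then $a\in K$ or $N_\nu$ is $a$-positive.
\end{enumerate}
By (R1) and completeness, $A$ is large. By (1), the $\beta^\sigma_{\nu_\xi}$ increase strictly and lie below $\beta^\sigma_\nu$. Their supremum is $\kappa_b$ for a generic point $b$. By (1), each $N_{\nu_\xi}$ has generic points cofinal below $\kappa_b$, so it is $b$-positive. By (2) and (3), $b\in N_\nu$, so $\kappa_b=\beta^\sigma_\nu$. By the minimality of $\beta^\sigma_\nu$, the set $N_\nu$ is not $b$-positive. So $b\in K$ by (4).
\end{proof}

\subsection{Main proofs}

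For regular $\rho\leq\lambda$, the set $T\cap\Cof(\rho)$ is unbounded in $\mu$ by fatness. Let $U^\rho$ be the constant value of $U(\nu)$ on it. Fix in $V$ an enumeration $\langle Y_\xi\mid\xi<\gamma\rangle$ of the subsets of $V_\kappa$, and let
\[
K^\rho=\{(v,x)\mid v\in Y_\xi\text{ whenever }\xi\in x\text{ and }Y_\xi\in U^\rho\}.
\]
By {\L}o\'s's theorem, $K^\rho\in u(\nu)$ for all $\nu\in T\cap\Cof(\rho)$. For each $\xi$, the set $\{(v,x)\mid\xi\in x\}$ is large. Hence
\begin{equation}\label{tail}
\text{if $Y\in U^\rho$, then $v\in Y$ for all sufficiently high generic points $(v,x)\in K^\rho$.}
\end{equation}
In the extension $W[G]$ by $\R$, define
\[
Z=\{\kappa_a\mid a\text{ is a generic point, }\cf(\kappa_a)\leq\lambda\text{, and }a\in K^{\cf(\kappa_a)}\}
\]
and $\SSS=\Col(\lambda,{<}\kappa)*\dot\C_\kappa(Z)$. Both steps of $\SSS$ are homogeneous, and the second is defined from $Z$ alone, so $\SSS$ is homogeneous. The block of Theorem \ref{local} is $B=\R*\dot\SSS$. A condition is pure if its stem is empty. It has height $\nu$ if it forces that its closed set has maximum $\dot\beta_\nu$.

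\begin{lem}
$B$ is a $(\lambda,T)$-block.
\end{lem}
\begin{proof}
For (B1), first extend the name for the $\SSS$-part so that it is forced to decide the statement, then apply Lemma \ref{prikry}. For (B2), the collapse is $\kappa$-c.c., so the maximum of the closed set is bounded by an $\R$-name. Apply Lemma \ref{bound} to this name and add $\dot\beta_\nu$ to the closed set.

For (B3), let $\nu\in T$ be the supremum of the heights and $\rho=\cf(\nu)$. Intersect the large sets with the one given by Lemma \ref{cont} for $K^\rho$. Then the maxima of the closed sets are forced to converge to $\dot\beta_\nu$, which has cofinality $\rho$ and so lies in $Z$. Take unions in both coordinates of $\SSS$ and add $\dot\beta_\nu$. For (B4), intersect the two large sets and use names for the extensions and the isomorphism given by the homogeneity of $\SSS$.
\end{proof}

\begin{lem}\label{fat}
$Z$ is $\lambda$-fat in $W[G]$.
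\end{lem}
\begin{proof}
Let $(\sigma,A)$ be a condition and $\dot D$ a name for a club of $\kappa$. Let $\dot\alpha_\nu$ name the least element of $\dot D$ above $\dot\beta^\sigma_\nu$. Let $h(\nu)$ be an ordinal beyond which Lemma \ref{bound} applies to $\dot\alpha_\nu$. Since $T$ is $\lambda$-fat, there is an increasing continuous sequence $\langle\nu_\xi\mid\xi\leq\lambda\rangle$ of closure points of $h$ whose limit terms are in $T$.

Intersect $A$ with the $\lambda$ large sets given by Lemmas \ref{bound} and \ref{cont}. The resulting condition forces that $\dot\beta^\sigma_{\nu_\xi}<\dot\alpha_{\nu_\xi}<\dot\beta^\sigma_{\nu_{\xi+1}}$ for all $\xi<\lambda$. It also forces that $\langle\dot\beta^\sigma_{\nu_\xi}\mid\xi\leq\lambda\rangle$ is continuous with limit terms in $Z$. So the closure of $\{\dot\alpha_{\nu_\xi}\mid\xi<\lambda\}$ is as required.
\end{proof}

Let $\phi(\beta)$ be a formula with parameters in $W$. Let $\psi(\beta)$ be the statement about $W[G]$ that $\SSS\times\E_\kappa^W$ forces $\phi(\beta)$. The next lemma shows that $\psi$ cannot distinguish ranks with the same $U(\nu)$.

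\begin{lem}\label{decide}
Let $\rho\leq\lambda$ be regular. There is a $Y\in U^\rho$ such that in $W[G]$, the truth value of $\psi(\kappa_v)$ is the same for all sufficiently high generic points $(v,x)$ with $v\in Y$.
\end{lem}
\begin{proof}
The \emph{trace} of a condition with points $(v_i,x_i)$, $i<n$, is $\langle v_i\mid i<n\rangle$. Every finite sequence of measure sequences whose cardinals increase within $(\kappa_0,\kappa)$ is a trace.

\begin{claim}
Conditions with the same trace cannot decide $\psi(\beta)$ in opposite ways.
\end{claim}
\begin{proof}
Shrink the two conditions so that their products \eqref{factor} coincide. Corresponding generic filters give the same model, and they have the same generic points above the stems. So the two versions of $Z$ differ by a bounded set. The two versions of $\SSS$ are therefore homogeneous posets with isomorphic cones, and they force the same statements.
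\end{proof}

By the claim and Lemma \ref{prikry}, there is a unique truth value $t(\sigma,\beta)$ forced for $\psi(\beta)$ by some condition with trace $\sigma$. Let $s(\sigma)$ be the value of $t(\sigma\cat v,\kappa_v)$ for $U^\rho$-almost all $v$.

\begin{claim}
Fix $\sigma$, $\beta<\kappa$ and $\nu'<\mu$. For $U(\nu')$-almost all $w$, we have $t(\sigma\cat w,\beta)=t(\sigma,\beta)$ and $s(\sigma\cat w)=s(\sigma)$.
\end{claim}
\begin{proof}
The first equation holds because $u(\nu')$-almost every point can be added to a condition witnessing $t(\sigma,\beta)$. For the second, choose $\nu>\nu'$ with $U(\nu)=U^\rho$, and fix a sequence of points with trace $\sigma$. For $u(\nu)$-almost all $a$, some condition whose points are these followed by $a$ forces the value $s(\sigma)$ for $\psi(\kappa_a)$. Let $B_a$ be its set at $a$, and let $B^*$ be given by (R2). For $u(\nu')$-almost all $b=(w,y)$, we have that $b\in B^*$ and $B^*$ is $b$-large. Such a $b$ can be inserted below $u(\nu)$-almost every $a$. So $s(\sigma\cat w)=s(\sigma)$.
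\end{proof}

Let $L$ be the set of $w$ satisfying both equations for all $\sigma\in V_{\kappa_w}$ and $\beta<\kappa_w$. Let $Y$ be the set of $v$ with $t(\sigma\cat v,\kappa_v)=s(\sigma)$ for all $\sigma\in V_{\kappa_v}$. By {\L}o\'s's theorem, $L$ belongs to every $U(\nu')$, and $Y\in U^\rho$.

Let $p$ be any condition, with trace $\sigma_0$. For $U^\rho$-almost all $v$, choose a condition with trace $\sigma_0\cat v$ forcing the value $s(\sigma_0)$ for $\psi(\kappa_v)$. By completeness, the sets attached to the points of $\sigma_0$, read as in \eqref{factor}, are the same for almost all $v$. Obtain $p^*$ by shrinking the sets in the stem of $p$ into these, and its top set into $\{(w,y)\mid w\in L\}$. Then $s(\sigma_1)=s(\sigma_0)$ whenever $\sigma_1$ is the trace of an extension of $p^*$ which adds no points at the top.

Now suppose that $q\leq p^*$ has a point $(v,x)$ above the stem of $p$ with $v\in Y$, and that $q$ decides $\psi(\kappa_v)$. Its trace has the form $\sigma_1\cat\tau\cat v\cat\tau'$, where $\sigma_1$ is as above and $\tau,\tau'$ are sequences from $L$. The value it forces is
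\[
t(\sigma_1\cat\tau\cat v\cat\tau',\kappa_v)=t(\sigma_1\cat\tau\cat v,\kappa_v)=s(\sigma_1\cat\tau)=s(\sigma_1)=s(\sigma_0).
\]
So $p^*$ forces the conclusion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $|\R|=\mu$ and $\SSS$ has size $\kappa$, we have $|B|\leq\kappa^{+4}$ after identifying equivalent names.

(1) The forcing $\R$ adds no subsets of $\lambda$ and keeps $\kappa$ inaccessible. The collapse is ${<}\lambda$-closed and makes $\kappa=\lambda^+$ and $\lambda^{<\lambda}=\lambda$. It is $\kappa$-c.c., so $Z$ remains $\lambda$-fat. By Lemma \ref{dist}, $\C_\kappa(Z)$ adds no $\lambda$-sequences, and neither does $\E_\kappa$.

(2) Let $\phi$ define $X$. By homogeneity, $X=\{\beta\mid W[G]\models\psi(\beta)\}$. Let $C$ be the set of accumulation points of the club added by $\C_\kappa(Z)$. Cofinalities ${\leq}\lambda$ are the same in $W[G]$ and $W'$. So every member of $C\cap\Cof(\rho)$ is $\kappa_a$ for a generic point $a\in K^\rho$. By \eqref{tail} and Lemma \ref{decide}, a tail of $C$ is as required.

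(3) Let $\phi$ define $X$ from a parameter in $V$. As in (2), $X\in W[G]$, so $X\in W$. Let $p\in G$ force that $\psi$ defines $\check X$. Conditions with the same points are compatible. So $\beta\in X$ if and only if some condition with the same points as $p$ forces $\psi(\beta)$. The points of $p$ lie in $V$, so this defines $X$ in $W$ from a parameter in $V$.
\end{proof}

\subsection{Existence of reflecting sequences}

It remains to find sets $T$ to which Theorem \ref{local} can be applied. They will become fat through earlier club shooting, by clause (3) below.

\begin{prop}\label{refl}
Let $\kappa^*$ be supercompact. For $i<\kappa^*$ there are measure sequences $u_i$ on cardinals $\kappa_i<\kappa^*$, of length $\mu_i=\kappa_i^{+3}$, sets $T_i^l\subset\mu_i$ for $l<i$, and elementary maps $\pi_{k,i}\colon H(\theta_k)\to H(\theta_i)$ for $k<i$, where $\theta_i=\kappa_i^{+\omega+1}$, such that:
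\begin{enumerate}
\item $\sup_{k<i}\theta_k<\kappa_i$. The map $\pi_{k,i}$ has critical point $\kappa_k$. It sends $\kappa_k$ to $\kappa_i$, $\langle T_k^l\mid l<k\rangle$ to $\langle T_i^l\mid l<k\rangle$, and $\langle\pi_{l,k}\mid l<k\rangle$ to $\langle\pi_{l,i}\mid l<k\rangle$.
\item $T_i^l$ is a stationary subset of $\mu_i\cap\Cof(\mu_l)$ on which $U_{u_i}(\nu)$ is constant.
\item For each $\delta\in T_i^l$ there is an increasing cofinal $e\colon\mu_l\to\delta$, continuous at ordinals of cofinality ${<}\kappa_l$, with $e[T_l^{l'}]\subset T_i^{l'}$ for all $l'<l$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\gamma^*=(\kappa^*)^{++}$, $\mu^*=(\gamma^*)^+$ and $\theta^*=(\kappa^*)^{+\omega+1}$. Let $j\colon V\to M$ witness that $\kappa^*$ is $\theta^*$-supercompact. For $\nu<\mu^*$ define
\[
u^*(\nu)=\{Y\mid(u^*\uphar\nu,j[\gamma^*])\in j(Y)\}.
\]
We check inductively that $u^*$ is a measure sequence. If $u^*\uphar\nu$ is one, then it is one in $M$, so $u^*(\nu)$ concentrates on points. The ultrapower by $u^*(\nu)$ is closed under $\gamma^*$-sequences, so its factor map into $M$ fixes all sets of points and all ordinals below $\mu^*$. Hence the identity function represents the required pair.

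Call $\pi$ a \emph{reflection} if for some $\bar\kappa<\kappa^*$ it is an elementary map $H(\bar\kappa^{+\omega+1})\to H(\theta^*)$ with critical point $\bar\kappa$ and $\pi(\bar\kappa)=\kappa^*$. Every element of $H(\theta^*)$ is in the range of a reflection, because $j\uphar H(\theta^*)\in M$; this is Magidor's argument (\cite{Ma}).

We choose reflections $\pi_i$ and sets $T^i\subset\mu^*$ by recursion. Let
\[
z_i=(u^*,\langle T^l\mid l<i\rangle,\langle\pi_l\mid l<i\rangle).
\]
For a reflection $\pi$ with $z_i\in\ran(\pi)$, let $\delta_\pi=\sup\pi[\bar\kappa^{+3}]$. The ordinals $\delta_\pi$ form a stationary subset of $\mu^*$, since $\delta_\pi$ lies in every club in the range of $\pi$. There are fewer than $\mu^*$ possibilities for the triple $(\bar\kappa,\pi^{-1}(z_i),U_{u^*}(\delta_\pi))$. So for one value of this triple, the corresponding $\delta_\pi$ form a stationary set $T^i$. Let $\pi_i$ be a reflection giving this value, and let $\kappa_i$ be its critical point. Put $u_i=\pi_i^{-1}(u^*)$, $T_i^l=\pi_i^{-1}(T^l)$ and $\pi_{k,i}=\pi_i^{-1}(\pi_k)=\pi_i^{-1}\circ\pi_k$.

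Clause (1) follows from $z_i\in\ran(\pi_i)$. Clauses (2) and (3) hold with $T^l,T^{l'},u^*,\mu^*$ in place of $T_i^l,T_i^{l'},u_i,\mu_i$, with $e=\pi\uphar\mu_l$ for $\delta=\delta_\pi$. They pass to level $i$ by the elementarity of $\pi_i$.
\end{proof}

\section{Forcing argument}

Let $\kappa^*$ be supercompact, and fix the objects of Proposition \ref{refl}. As $\kappa^*$ is Mahlo, there is an inaccessible $\Lambda<\kappa^*$ with $\kappa_i<\Lambda$ for all $i<\Lambda$. We will derive Theorem \ref{Main} from the following.

\begin{thm}\label{global}
There is a forcing of size ${<}\kappa^*$ which preserves the inaccessibility of $\Lambda$ and forces the following. For all regular $\rho\leq\lambda<\Lambda$ and every $V$-definable $X\subset\lambda^+$, there is a club $C\subset\lambda^+$ such that $C\cap\Cof(\rho)$ is contained in or disjoint from $X$.
\end{thm}

We define complete Boolean algebras $\A_i\in H(\theta_i)$ for $i\leq\Lambda$, each a complete subalgebra of the later ones. We write $G_i$ for the generic filter on $\A_i$ and $W_i=V[G_i]$. The algebra $\A_0$ is trivial. Limit ordinals count as even, and we put
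\[
T_i^{<k}=\bigcup\{T_i^l\mid l<k,\ l\text{ odd}\}.
\]

Let $k$ be a successor ordinal. In $W_{k-1}$, define $\lambda_k$ as follows:
\begin{itemize}
\item $\lambda_1=\omega$.
\item If $k$ is even, then $\lambda_k=\lambda_{k-1}$.
\item If $k$ is odd and $k-1$ is a successor, then $\lambda_k=\kappa_{k-1}$.
\item If $k-1$ is a limit, then $\lambda_k$ is the least regular cardinal ${\geq}\sup_{l<k-1}\kappa_l$.
\end{itemize}
For odd $k$, let $B_k=\C_{\lambda_k}(T_k^{<k})$, as a forcing on $\mu_k$. For even $k$, let $B_k$ be the block constructed in Theorem \ref{local} from $\lambda_k$, $u_k$ and $T_k^{<k}$. Let $Q_k=B_k\times\E_{\kappa_k}$, and let $\A_k$ be the completion of $\A_{k-1}*\dot Q_k$. That the hypotheses of Theorem \ref{local} hold is verified in Lemma \ref{pres}, which is proved by induction along with the construction.

Since $|\A_{k-1}|<\kappa_k$, each $\pi_{k,i}$ lifts to $W_{k-1}$. The lift does not depend on the choice of generic filter for this model, because it sends a set of ordinals $A$ to $\bigcup\{\pi_{k,i}(A')\mid A'\in V,\ A'\subset A\}$.

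Work in $W_{k-1}$, fix $i>k$, and write $\pi=\pi_{k,i}$, $\E=\E_{\kappa_k}$ and $\chi=\kappa_k^{+6}$. Then $\pi(B_k)$ is a $(\lambda_k,T_i^{<k})$-block with heights in $\mu_i$. We call $(a,e)\in\pi(Q_k)$ \emph{admissible} if $a$ is pure and $e\in\pi(Y)$ for some $Y\subset\E$ of size ${<}\chi$. Its height is that of $a$.

\begin{lem}\label{adm}\leavevmode
\begin{enumerate}
\item For $c\in\RO(Q_k)$, every admissible condition has an admissible extension below $\pi(c)$ or below $\pi(\neg c)$.
\item The admissible conditions satisfy \textup{(B2)} and \textup{(B3)} for $\lambda_k$ and $T_i^{<k}$.
\item Any two admissible conditions have admissible extensions $b,b^\#$ with the following property. There are an open $O\subset Q_k$ and an automorphism $f$ of $O$, preserving purity of the first coordinate in both directions, such that $b\in\pi(O)$ and $\pi(f)(b)=b^\#$.
\end{enumerate}
\end{lem}
\begin{proof}
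(1) Given $(a,e)\in Q_k$ with $a$ pure, we can extend $e$ so that the set of $a'\in B_k$ with $(a',e)$ deciding $c$ is dense, and then apply (B1). Choose such an extension for every pure $a$ and every $e\in Y$. Their second coordinates form a set of size ${<}\chi$. Now apply $\pi$.

(2) We only need to check that the lower bounds in (B3) are admissible. Suppose $e_\xi\in\pi(Y_\xi)$. The set $Y'$ of unions of chains of length ${<}\lambda_k$ from $\bigcup_\xi Y_\xi$ has size ${<}\chi$, and $\bigcup_\xi e_\xi\in\pi(Y')$.

(3) Let $Y$ witness the admissibility of both conditions, and let $\zeta<\chi$ exceed the lengths of all members of $Y$. Let $O$ consist of the $(a,e)$ such that $e(\zeta)$ is defined and has the form $((a_0,s),(a_0^\#,s^\#),\iota)$, where
\begin{itemize}
\item $s=e\uphar\zeta$, and $s^\#\in\E$ has length $\zeta$,
\item $a_0$ and $a_0^\#$ are pure, and $a\leq a_0$, and
\item $\iota\colon B_k/a_0\to B_k/a_0^\#$ is an isomorphism preserving purity in both directions.
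\end{itemize}
Let $f$ replace $a$ by $\iota(a)$, $e\uphar\zeta$ by $s^\#$, and $e(\zeta)$ by $((a_0^\#,s^\#),(a_0,s),\iota^{-1})$. This is an order-preserving involution of $O$.

Now extend the first coordinates of the two given conditions by (B4) for $\pi(B_k)$. Pad the second coordinates with zeros to length $\pi(\zeta)$, and append the two corresponding triples. The results are admissible because $2^{|B_k|}<\chi$, and $\pi(f)$ exchanges them.
\end{proof}

We now define the limit stages.

\begin{dfn}\label{limit}
Let $n\leq i\leq\Lambda$ be limit ordinals. A condition $p\in\PP_n^i$ consists of an \emph{index} $m<n$, \emph{constraints} $c_k$ for $m\leq k<n$, and $\A_{k-1}$-names $b_k$ for successor $k\in(m,n)$, such that:
\begin{enumerate}
\item[(i)] $c_k$ is a nonzero element of $\A_k$, and $c_{k'}\leq c_k$ for $k<k'$.
\item[(ii)] For successor $k>m$, $c_{k-1}$ forces that $b_k$ is an admissible condition of $\pi_{k,i}(Q_k)$ below $\pi_{k,i}(c_k/\dot G_{k-1})$.
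\item[(iii)] For limit $k>m$, the condition $p\uphar k\in\PP_k^i$ lies below $\pi_{k,i}(c_k)$.
\end{enumerate}
We put $p'\leq p$ if $m'\geq m$, $c'_k\leq c_k$ for all $k\geq m'$, and $c'_{k-1}\Vdash b'_k\leq b_k$ for all successor $k>m'$. Finally, $\A_n=\RO(\PP_n^n)$.
\end{dfn}

We take the names $b_k$ from $H(\kappa_i^{+7})$, so $\A_n\in H(\theta_n)$. The poset $\PP_n^n$ is defined in $H(\theta_n)$ from $\langle\pi_{k,n}\mid k<n\rangle$ and objects of rank below $\kappa_n$. Hence $\pi_{n,i}(\PP_n^n)=\PP_n^i$ and $\pi_{n,i}(\A_n)=\RO(\PP_n^i)$, which gives clause (iii) its meaning. The constraints are promises about the generic filter, and the $b_k$ certify that they can be kept. The point of the definition is that the heights of all the $b_k$ lie in the single cardinal $\mu_i$.

\begin{lem}\label{fact}\leavevmode
\begin{enumerate}
\item Each $\A_k$, $k<n$, is a complete subalgebra of $\RO(\PP_n^i)$, and every condition lies below its constraints.
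\item For $m<n$, the quotients $\A_k/G_m$ and $\PP_n^i/G_m$ are equivalent to the forcings obtained by restarting the recursion in $W_m$ at stage $m$, with the trivial algebra in place of $\A_m$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue by induction on $n$.

(1) Let $p$ have index at most $k$, and let $0<c\leq c_k$ in $\A_k$. Let $p[c]$ have index $k$, constraints $c\wedge c_l$, and the same names $b_l$. We check by induction on $l>k$ that $p[c]$ is a condition. At a successor $l$, the nonzero value $c\wedge c_{l-1}$ forces $c_l/\dot G_{l-1}\neq0$ by (ii), and (ii) is inherited. At a limit $l$, the condition $p[c]\uphar l$ lies below both $c$ and $\pi_{l,i}(c_l)$. This gives (iii), and $c\wedge c_l\neq0$ by elementarity.

Now send $c\in\A_k$ to the join of the conditions of index at least $k$ whose first constraint is below $c$. The existence of the extensions $p[c]$ shows that this is a complete embedding, and that $p$ lies below each $c_k$.

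(2) Consider a condition $p$ of index at least $m$ whose first constraint is compatible with $G_m$. Passing to the quotient in each coordinate gives a condition $p/G_m$ of the restarted forcing; its constraints are nonzero by the proof of (1). Conversely, suppose that $c\in\A_m$ forces $\dot q$ to be a condition of the restarted forcing with a given index. Taking Boolean values below $c$ in each coordinate gives a condition $p$ with $c\Vdash p/\dot G_m=\dot q$. Clauses (ii) and (iii) hold for $p$ because they hold in every quotient. The same reasoning applies to the order.
\end{proof}

In particular, the restarted forcing is $V$-definable in $W_m$. When working in $W_m$, we use the same notation for the restarted objects, and we call a condition of $\PP_i^i$ \emph{pure} if its index is $m$. If $p$ is any condition and its constraint $c_k$ is in $G_k$, then $p/G_k$ is pure in $W_k$.

\begin{lem}\label{prikry2}
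Let $i\leq\Lambda$ be a limit ordinal and $m<i$. In $W_m$, let $p\in\PP_i^i$ be pure.
\begin{enumerate}
\item For every statement $\phi$, some pure extension of $p$ decides $\phi$.
\item If $i=\Lambda$ and $\dot\alpha$ names an ordinal below $\Lambda$, then some pure extension of $p$ forces a bound for $\dot\alpha$ below $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $\phi^0=\phi$ and $\phi^1=\neg\phi$. For $m\leq k<i$, let $s_k^\epsilon\leq c_k$ be the value in $\A_k$ of ``$p/\dot G_k$ has a pure extension forcing $\phi^\epsilon$.'' We use the following observation.
\begin{itemize}
\item[$(*)$] Let $l<k$ and $c_l\in G_l$. Suppose that in $W_l$, the part of $p/G_l$ on the coordinates ${\leq}k$ has an extension of index $l$ which satisfies (i)--(iii) and whose last constraint is below $s_k^\epsilon$. Then $s_l^\epsilon\in G_l$.
\end{itemize}
Indeed, by Lemma \ref{fact}(2) we can continue this extension by an $\A_k$-name for a witness to $s_k^\epsilon$. The result is a pure extension of $p/G_l$ forcing $\phi^\epsilon$.

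Suppose that $s_m^0=s_m^1=0$. We construct a pure $p^*\leq p$ with constraints
\[
c_k^*=c_k\wedge\bigwedge_{m\leq l<k}c_l^*\wedge\neg s_k^0\wedge\neg s_k^1 .
\]
Let $k$ be a successor, and suppose $c^*_{k-1}\in G_{k-1}$. By Lemma \ref{adm}(1), choose an admissible $b_k^*\leq b_k$ deciding both values $\pi_{k,i}(s_k^\epsilon/G_{k-1})$. It cannot lie below either of them, since $(*)$ would give $s_{k-1}^\epsilon\in G_{k-1}$. So (ii) holds at $k$.

Let $k$ be a limit. Suppose that some $r\leq p^*\uphar k$ in $\PP_k^i$ lies below $\pi_{k,i}(s_k^\epsilon)$. Let $l$ be the index of $r$, and let $G_l$ contain its first constraint, so that $c_l^*\in G_l$. Applying $(*)$ to $r/G_l$ followed by the constraint $s_k^\epsilon\wedge\bigwedge_{l\leq l'<k}c_{l'}(r)$ gives $s_l^\epsilon\in G_l$, a contradiction. So there is no such $r$, and $p^*\uphar k$ lies below $\pi_{k,i}(c_k^*)$. This gives (iii) at $k$.

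Finally, let $r\leq p^*$ force some $\phi^\epsilon$, and let $l$ be its index. Its first constraint is below $c_l^*\wedge s_l^\epsilon=0$, a contradiction.

(2) Repeat the proof with the single value $s_k$ of ``some pure extension of $p/\dot G_k$ forces a bound for $\dot\alpha$ below $\Lambda$.'' Observation $(*)$ still holds, since $|\A_k|<\Lambda$ and so an $\A_k$-name for a bound can itself be bounded.
\end{proof}

\begin{lem}\label{pres}
Let $i\leq\Lambda$ and let $l\leq i$ be odd. Then in $W_i$:
\begin{enumerate}
\item $\lambda_l$ is regular, and the regular cardinals below it are the $\lambda_{l'}$ for odd $l'<l$.
\item For $j>i$, $T_j^l\subset\Cof(\lambda_l)$ and $T_j^{<l+1}$ is $\lambda_l$-fat.
\item If $l<i$, then $\lambda_l^+=\kappa_{l+1}$ and every subset of $\lambda_l$ belongs to $W_{l+1}$.
\end{enumerate}
Moreover, $\Lambda$ is inaccessible in $W_\Lambda$.
\end{lem}
\begin{proof}
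We argue by induction on $i$, and treat (1) and (3) first.

Let $i$ be odd. By the induction hypothesis and the definition of $\lambda_i$, the regular cardinals of $W_{i-1}$ below $\lambda_i$ are the $\lambda_l$ for odd $l<i$. For each of them, $T_i^{<i}$ is $\lambda_l$-fat. By Lemma \ref{dist}, $Q_i$ adds no sequences of length ${<}\lambda_i$. This gives (1) and (3). It also follows that the generic club $g_i\subset\mu_i$ has order type exactly $\lambda_i$.

Let $i$ be an even successor. Clauses (1) and (2) for $i-1$ and Proposition \ref{refl}(2) give the hypotheses of Theorem \ref{local}. Its first conclusion gives (1) and (3).

Let $i$ be a limit, let $l<i$ be odd, and work in $W_m$, where $l<m<i$.

\begin{claim}
In the order of pure conditions of $\PP_i^i$, the intersection of $\lambda_l$ dense open sets is dense.
\end{claim}
\begin{proof}
We apply Lemma \ref{dist} to $\mu_i$ and the $\lambda_l$-fat set $T_i^{<l+1}$. Say that a pure condition has height $\delta$ if $c_{k-1}$ forces $b_k$ to have height $\delta$, for every successor $k>m$. There are fewer than $\mu_i$ coordinates and each $\A_{k-1}$ has size ${<}\mu_i$. So by Lemma \ref{adm}(2), every pure condition has pure extensions of all sufficiently large heights.

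Let $\langle p^\xi\mid\xi<\eta\rangle$ be decreasing, with $\eta\leq\lambda_l$ a limit and with strictly increasing heights whose supremum is in $T_i^{<l+1}$. We define a lower bound $p$ with $c_k=\bigwedge_\xi c_k^\xi$. Each $\pi_{k,i}$ commutes with these meets, as $\eta<\kappa_k$. For successor $k>m$, we have $\eta<\lambda_k$ and $T_i^{<l+1}\subset T_i^{<k}$. So by Lemma \ref{adm}(2), $c_{k-1}$ forces that the $b_k^\xi$ have an admissible lower bound $b_k$, and this gives (ii). For limit $k$, we have $p\uphar k\leq p^\xi\uphar k\leq\pi_{k,i}(c_k^\xi)$ for all $\xi$, and this gives (iii).
\end{proof}

Conditions of index greater than $l$ are dense. So by the claim and Lemma \ref{prikry2}(1), every subset of $\lambda_l$ in $W_i$ belongs to some $W_m$ with $m<i$. This holds for all odd $l<i$, so (1) and (3) follow. When $i=\Lambda$, the claim and Lemma \ref{prikry2}(2) show that every function from $\lambda_l$ to $\Lambda$ is bounded. The $\lambda_l$ are cofinal in $\Lambda$, so $\Lambda$ is regular, and it is a strong limit by (3).

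It remains to derive (2) from (1). The club $g_l$ gives $\mu_l$ cofinality $\lambda_l$, so $T_j^l\subset\Cof(\lambda_l)$. Let $D\subset\mu_j$ be a club. Since $|\A_i|<\kappa_j$, the set $T_j^l$ is still stationary. Choose an accumulation point $\delta\in T_j^l$ of $D$. If $\lambda_l=\omega$, any $\omega$-sequence from $D$ converging to $\delta$ witnesses fatness. Otherwise, let $e$ be as in Proposition \ref{refl}(3). The accumulation points of $g_l$ lie in $T_l^{<l}$, where $e$ is continuous. So $e[g_l]$ is a club in $\delta$ of order type $\lambda_l$ whose accumulation points below $\delta$ lie in $T_j^{<l}$. Then $(e[g_l]\cap D)\cup\{\delta\}$ witnesses fatness.
\end{proof}

\begin{lem}\label{hom}
Let $i\leq\Lambda$ be a limit ordinal and $m<i$. In $W_m$, any two pure conditions $p,p^\#\in\PP_i^i$ have pure extensions with isomorphic cones.
\end{lem}
\begin{proof}
Let $d_k$ and $d_k^\#$ be the constraints of $p$ and $p^\#$. By recursion on $k$, we define pure extensions $q$ and $q^\#$, with coordinates $(c_k,b_k)$ and $(c_k^\#,b_k^\#)$, and isomorphisms
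\[
\Phi_k\colon\A_k\uphar c_k\to\A_k\uphar c_k^\#
\]
such that $\Phi_k(x\wedge c_k)=\Phi_l(x)\wedge c_k^\#$ for $l<k$ and $x\in\A_l\uphar c_l$. The map $\Phi_m$ is trivial.

Let $k$ be a successor. Generic filters that correspond under $\Phi_{k-1}$ give the same model, hence the same $Q_k$ and the same lift of $\pi_{k,i}$. In this model, apply Lemma \ref{adm}(3) to the $k$-th conditions of $p$ and $p^\#$. This gives $b_k$, $b_k^\#$, $O_k$ and $f_k$, and $f_k$ acts on the part of $\RO(Q_k)$ below $O_k$. Reading $d_k$ and $d_k^\#$ in $\RO(Q_k)$, put
\[
d=O_k\wedge d_k\wedge f_k^{-1}(O_k\wedge d_k^\#).
\]
Then $b_k\leq\pi_{k,i}(d)$ and $b_k^\#\leq\pi_{k,i}(f_k(d))$. Let $c_k$ be $c_{k-1}$ followed by $d$, let $c_k^\#$ be $c_{k-1}^\#$ followed by $f_k(d)$, and let $\Phi_k$ be $\Phi_{k-1}$ followed by $f_k$.

Let $k\leq i$ be a limit, and let $j\in[k,i]$ be a limit. Let $\mathcal O_k^j$ be the set of $r\in\PP_k^j$ such that, on every coordinate $l$ where they are defined, the constraint of $r$ is below $c_l$ and the name of $r$ is forced by the preceding constraint to lie in $\pi_{l,j}(O_l)$. This set is open. Define $\mathcal O_k^{\#j}$ in the same way from the $c_l^\#$. Let $\Psi_k^j$ apply $\Phi_l$ to the $l$-th constraint, and apply $\pi_{l,j}(f_l)$ and then $\Phi_{l-1}$ to the $l$-th name.

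We claim that $\Psi_k^j\colon\mathcal O_k^j\to\mathcal O_k^{\#j}$ is an isomorphism. It preserves admissibility, since $f_l$ preserves purity and sizes of sets. It preserves (i), (ii) and the order by the choice of the $\Phi_l$. It preserves (iii) at a limit $l<k$, because $\Phi_l$ will have been induced by $\Psi_l^l$ and $\pi_{l,j}(\Psi_l^l)=\Psi_l^j$. The inverse is defined in the same way.

By construction, $q\uphar k\in\mathcal O_k^i$ and $\Psi_k^i(q\uphar k)=q^\#\uphar k$. If $k=i$, we are done. Otherwise, let $\Psi$ be the isomorphism of Boolean cones induced by $\Psi_k^k$, and put
\[
c_k=\mathcal O_k^k\wedge d_k\wedge\Psi^{-1}(\mathcal O_k^{\#k}\wedge d_k^\#),\qquad c_k^\#=\Psi(c_k).
\]
Let $\Phi_k$ be the restriction of $\Psi$. Since $\pi_{k,i}(\Psi_k^k)=\Psi_k^i$, clause (iii) holds at $k$ for both $q$ and $q^\#$.
\end{proof}

\begin{lem}\label{descent}
Let $n<\Lambda$ be an even successor and let $n\leq i\leq\Lambda$. If $X\subset\kappa_n$ is $V$-definable in $W_i$, then $X$ belongs to $W_n$ and is $V$-definable there.
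\end{lem}
\begin{proof}
We argue by induction on $i>n$. It suffices to show that $X$ is $V$-definable in some $W_m$ with $n\leq m<i$.

If $i$ is odd, this holds because $Q_i$ is homogeneous and $V$-definable. If $i$ is an even successor, then $\kappa_n\leq\lambda_i$, and we apply Theorem \ref{local}(3).

Let $i$ be a limit, and let $\phi$ define $X$. Since $\kappa_n=\lambda_{n+1}$, Lemma \ref{pres}(3) gives $X\in W_{n+2}$. So there is an $m$ with $n+2\leq m<i$ such that in $W_m$, some pure condition forces that $\phi$ defines $\check X$. By Lemma \ref{hom}, $\beta\in X$ if and only if some pure condition forces $\phi(\beta)$. By Lemma \ref{fact}(2), this defines $X$ in $W_m$ from a parameter in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We force with $\A_\Lambda$. By Lemma \ref{pres}, $\Lambda$ remains inaccessible. Also, every regular $\lambda<\Lambda$ is $\lambda_n$ for an even successor $n$, and then $\lambda^+=\kappa_n$. Let $X\subset\kappa_n$ be $V$-definable, and let $\rho\leq\lambda$ be regular. By Lemma \ref{descent}, $X$ is $V$-definable in $W_n$. So Theorem \ref{local}(2) gives a suitable club in $W_n$. No subsets of $\lambda$ are added after stage $n$, so cofinalities below $\kappa_n$ do not change, and the same club works in $W_\Lambda$.
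\end{proof}

Finally, $\mathsf{GCH}$ can be forced while preserving a supercompact cardinal, so our assumption on $V$ is harmless. The rank initial segment of $W_\Lambda$ of height $\Lambda$ is a model of $\mathsf{ZFC}$, and its ordinal definable sets are $V$-definable in $W_\Lambda$. Theorem \ref{Main} follows.

\section{Final Remark}

The forcing of Theorem \ref{global} is small, so $\kappa^*$ remains supercompact, and $\Lambda$ can be taken as large as we like below $\kappa^*$. This does not bear on the $\HOD$ conjecture, since all our atoms lie below $\kappa^*$. By Goldberg's theorem (\cite{Go}), a single atom $\kappa\cap\Cof(\omega)$ with $\kappa$ above a strongly compact cardinal would imply that all sufficiently large regular cardinals are $\omega$-strongly measurable in $\HOD$.

Two questions remain open. The first is whether Theorem \ref{Main} can be extended to successors of singular cardinals, which would give a common strengthening of it and of the conclusion of Theorem \ref{BLSthm}. Our method does not reach them, because the collapse in Theorem \ref{local} requires $\lambda$ to be regular. The second is the consistency strength of Theorem \ref{Main}. The proof uses only a $\kappa^{+\omega+1}$-supercompact cardinal $\kappa$, and we do not know whether a Woodin limit of Woodin cardinals suffices.

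\end{document}
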